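\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{hyp}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pen}{\operatorname{pen}}

\title[Model selection for point processes with covariates]{Model selection for point processes with covariates, without Poisson or design assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hellinger loss, Metric dimension, Model selection, Point processes, Random design.}

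\begin{document}

\begin{abstract}
We estimate the intensity of $n$ independent point processes as a function of time and of a covariate. For Poisson processes with deterministic covariates, Sart proved a Hellinger oracle inequality over models of bounded metric dimension. We remove both restrictions. The processes are arbitrary random measures with integrable intensity, and the covariates have arbitrary unknown laws, against which the loss is integrated. The bounds contain no logarithm of $n$ and imply Sart's theorem. For Poisson processes, the only change is that the complexity term is replaced by an explicit function of it, determined by the tail of the expected number of events. We show that this function is optimal for every tail.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X_1,N_1),\dots,(X_n,N_n)$ be independent pairs. The covariate $X_i$ takes its values in a measurable space $\XX$ and has an unknown law $P_i$, which may be a Dirac mass. The observation $N_i$ is a finite random measure on a measurable space $\TT$, for example the point process of the failures of a system. Given $X_i$, the mean measure of $N_i$ has a density $s(\cdot,X_i)$ with respect to a $\sigma$-finite measure $\mu$, and we want to estimate $s$. Put
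$$\nu=\frac1n\sum_{i=1}^nP_i,\qquad M=\mu\otimes\nu,\qquad m(x)=\int_\TT s(t,x)\d\mu(t).$$
Our only assumption on $s$ is $\int m\d\nu<\infty$. We write $d_2$ for the distance of $\LL^2(M)$ and use the loss $H^2(s,\hat s)=d_2^2(\sqrt s,\sqrt{\hat s})/2$.

Consider a countable family $\V$ of models $V$ for $\sqrt s$, with metric dimensions $D_V(\cdot)$ and weights such that $\sum_Ve^{-\Delta(V)}\le1$. When the $N_i$ are Poisson processes and the $X_i$ are deterministic, \citet[Theorem 2.1]{S15} built an estimator such that
\begin{equation}\label{sart}
C\,\E\big[H^2(s,\hat s)\big]\le\inf_{V\in\V,\,\eta>0}\Big\{d_2^2(\sqrt s,V)+\eta^2+\frac{D_V(\eta)+\Delta(V)}n\Big\},
\end{equation}
together with an exponential deviation bound. This result says nothing about covariate values that have not been observed, and its proof uses the exponential moments of the Poisson law.

We prove an oracle inequality that needs neither restriction. For Poisson processes with arbitrary unknown $P_i$, it reads
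\begin{equation}\label{intro}
C\,\E\big[H^2(s,\hat s)\big]\le\inf_{V\in\V,\,\eta>0}\Big\{d_2^2(\sqrt s,V)+\eta^2+\Lambda\Big(\frac{D_V(\eta)+\Delta(V)}n\Big)\Big\},
\end{equation}
where $D_V$ is now computed on the observed covariates and
\begin{equation}\label{Lambda}
\Lambda(u)=\inf_{B\ge1}\Big\{Bu+\int(m-B)_+\d\nu\Big\}.
\end{equation}
If $m$ is bounded, $\Lambda(u)$ is of order $u$. If $m\ge1$ and $u\le1$, it is the part of $\int m\d\nu$ carried by the fraction $u$ of the covariates where $m$ is largest. The same estimator works for arbitrary random measures, at the price of a term that measures their overdispersion. It is given no information on $m$, on the $P_i$ or on the law of the processes.

Among earlier works, \citet{B07} obtained \eqref{sart} without covariates, and \citet{Ba11} considered more general random measures under exponential concentration assumptions. Recently, \citet{BR26} let the observations differ from Poisson processes by a few points, the covariates being deterministic. Random covariates are treated by \citet{CGG11} for the $\LL^2$-loss, bounded intensities and linear models. They are also treated by \citet{YT26} for the Hellinger loss and Poisson processes, with bounded models, bracketing entropy, and an intensity dominated by an element of the model. For the related problem of estimating a conditional distribution, where the loss is bounded, an arbitrary design is allowed by \citet{BC24} for VC-subgraph classes and by \citet{BFR23} under global entropy conditions. Both lose logarithmic factors. So does the general theorem of \citet{S17}, which also needs a bounded design density. None of these results gives \eqref{intro}.

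Our construction uses several known ideas. The tests are built on the function $(u-1)/(u+1)$ of \citet{BB18}, and are truncated in the spirit of \citet{C12}. The two selection rules are those of \citet{B06} and \citet{BBS17}. We predict at a new covariate by adding it to the design, as in \citet{HLW94}, and we get deviation bounds from the forward and backward martingale argument of \citet{ACSZ23}. Validating a list of estimators built on subsamples is reminiscent of \citet{HKLM22}, and our last step is a median in a metric space \citep{HS16}. The main new difficulty is that neither the loss nor the noise has a known scale. We meet it with tests whose truncation depends on the covariate, which allow one to select among infinitely many scales. As in \citet{S15}, the estimators are theoretical benchmarks and the constants are not optimized.

The general theorems are stated in Section 2 and applied to linear and product models in Section 3. Section 4 contains lower bounds, and Section 5 the proofs.

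We write $x\vee y$ and $x\wedge y$ for the maximum and the minimum, $x_+=x\vee0$, and $\#A$ for the cardinality of $A$. The norm of $\LL^2(\mu)$ is $|\cdot|$. The letter $C$ denotes a positive universal constant, not always the same one. Estimators may use auxiliary randomness, independent of the data.

\section{A general model selection theorem}

A model is a set $V$ of measurable functions $f$ on $\TT\times\XX$ such that $f(\cdot,x)\in\LL^2(\mu)$ for all $x$. Its size is measured as in \citet[Definition 6]{B06}.

\begin{definition}\label{dim}
Let $D_V:(0,\infty)\to[1/2,\infty)$ be non-increasing. A subset $V$ of a semi-normed space has a metric dimension bounded by $D_V$ if, for every $\eta>0$, there is a set $S$ with two properties. Each point of $V$ is within distance $\eta$ of a point of $S$, and each ball of radius $x\eta$, $x\ge2$, contains at most $\exp(D_V(\eta)x^2)$ points of $S$.
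\end{definition}

\begin{hyp}\label{H}
The family $\V$ is at most countable, $\Delta\ge0$ and $\sum_{V\in\V}e^{-\Delta(V)}\le1$. Each $V\in\V$ satisfies the following.
\begin{enumerate}
\item[(a)] It has a countable subset $V_0$ such that every $f\in V$ is the limit of a sequence of $V_0$, in $\LL^2(\mu)$ for each fixed $x$.
\item[(b)] Almost surely, for every $I\subset\{1,\dots,n\}$, it has a metric dimension bounded by $D_V$ in $\LL^2(\mu\otimes\nu_I)$, where $\nu_I=n^{-1}\sum_{i\in I}\delta_{X_i}$.
\end{enumerate}
\end{hyp}

Condition (a) only ensures measurability. Since $D_V$ is non-increasing, (b) holds whenever the bound $D_V$ is valid for the empirical measure of every finite design.

We make no assumption on the law of the processes. Their distance to a Poisson-like behaviour enters the bound through the following quantity.

\begin{definition}\label{over}
Let $\kappa\ge1$. Random measures $0\le N_i'\le N_i$, $1\le i\le n$, are $\kappa$-admissible if, for all $i$ and all measurable $\varphi:\TT\times\XX\to[-1,1]$, almost surely
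$$\Var\Big(\int\varphi(t,X_i)\d N'_i(t)\Bigm|X_i\Big)\le\kappa\int\varphi^2(t,X_i)s(t,X_i)\d\mu(t).$$
The overdispersion $\omega(\kappa)$ is the infimum of $n^{-1}\sum_i\E[(N_i-N_i')(\TT)]$ over all $\kappa$-admissible families.
\end{definition}

For Poisson processes, $\omega(1)=0$. If each point of a Poisson process is given an independent multiplicity distributed as $S$, then $\omega(\kappa)=0$ for $\kappa=\E[S^2]/\E[S]$. In general, the choice $N_i'=(1\wedge\kappa/N_i(\TT))N_i$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{omega}
\omega(\kappa)\le\frac1n\sum_{i=1}^n\E\big[(N_i(\TT)-\kappa)_+\big].
\end{equation}

Here is our main result.

\begin{thm}\label{main}
Suppose that Assumption~\ref{H} holds and let $\xi\ge0$. There is an estimator $\hat s$, built from $\V$, $\Delta$ and $\xi$ only, such that
$$\P\big[CH^2(s,\hat s)\ge\mathcal R(\xi)\big]\le e^{-n\xi}\qquad\text{and}\qquad C\,\E\big[H^2(s,\hat s)\big]\le\mathcal R(\xi),$$
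where $\mathcal R(\xi)$ is the infimum, over $V\in\V$, $\eta>0$ and $1\le\kappa\le B$, of
$$d_2^2(\sqrt s,V)+\eta^2+B\Big(\frac{D_V(\eta)+\Delta(V)+\log\log(3\kappa)}n+\xi\Big)+\int(m-B)_+\d\nu+\omega(\kappa).$$
\end{thm}

The choices $\kappa=1$ and $\kappa=B$ give two bounds for the same estimator. For the second one we use \eqref{omega} and Jensen's inequality.

\begin{cor}\label{two}
If $\omega(1)=0$, in particular for Poisson processes, Theorem~\ref{main} holds with $\mathcal R(\xi)$ replaced by
$$\inf_{V,\eta}\Big\{d_2^2(\sqrt s,V)+\eta^2+\Lambda\Big(\frac{D_V(\eta)+\Delta(V)}n+\xi\Big)\Big\}.$$
For arbitrary random measures, it holds with $\mathcal R(\xi)$ replaced by the infimum, over $V$, $\eta$ and $B\ge1$, of
$$d_2^2(\sqrt s,V)+\eta^2+B\Big(\frac{D_V(\eta)+\Delta(V)+\log\log(3B)}n+\xi\Big)+\frac1n\sum_{i=1}^n\E\big[(N_i(\TT)-B)_+\big].$$
\end{cor}

Taking $\xi=0$ gives \eqref{intro}. The term $\log\log(3\kappa)$ pays for not knowing the dispersion. It is a constant for Poisson processes, and we do not know whether it can be removed in general.

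The estimator of Theorem~\ref{main} depends on the confidence level, and Proposition~\ref{low2} shows that this is unavoidable. If the scale $B$ is chosen in advance, one estimator serves all levels and the iterated logarithm disappears.

\begin{thm}\label{fixed}
Suppose that Assumption~\ref{H} holds and let $B\ge1$. There is an estimator $\hat s$, built from $\V$, $\Delta$ and $B$ only, such that for all $\xi>0$, with probability at least $1-e^{-n\xi}$,
$$CH^2(s,\hat s)\le\inf_{V,\eta}\Big\{d_2^2(\sqrt s,V)+\eta^2+B\frac{D_V(\eta)+\Delta(V)}n\Big\}+B\xi+\int(m-B)_+\d\nu+\omega(B).$$
\end{thm}

Thus exponential deviations require only a second moment condition, even for deterministic covariates. Theorem~\ref{fixed} also contains the theorem of \citet{S15}, with no restriction on $m$ and none on sub-designs. As in the proof of that theorem, we take $D_V$ non-increasing.

\begin{cor}\label{recover}
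Let the $N_i$ be Poisson processes and the $X_i$ be deterministic. Let $\V$ be an at most countable family of subsets of $\LL^2(M)$ with metric dimensions bounded by $D_V$ in that space, and let $\sum_Ve^{-\Delta(V)}\le1$. There is a non-randomized estimator such that, for all $\xi>0$, with probability at least $1-e^{-n\xi}$, $CH^2(s,\hat s)$ is at most $\xi$ plus the right-hand side of \eqref{sart}.
\end{cor}

\section{Linear models and product functions}

A finite dimensional linear space has a metric dimension bounded by $\dim V\vee1$ for every design \citep{B06}. Letting $\eta\to0$ in Corollary~\ref{two} gives the following.

\begin{cor}\label{lin}
Let $\V$ consist of finite dimensional linear spaces and let $\omega(1)=0$. The estimator of Theorem~\ref{main} with $\xi=0$ satisfies
$$C\,\E\big[H^2(s,\hat s)\big]\le\inf_{V\in\V}\Big\{d_2^2(\sqrt s,V)+\Lambda\Big(\frac{\dim V\vee1+\Delta(V)}n\Big)\Big\}.$$
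\end{cor}

The functions of $V$ need not be bounded. If $\int m^p\d\nu\le A^p$ for some $p>1$, the choice $B=1\vee Au^{-1/p}$ gives $\Lambda(u)\le u+2Au^{1-1/p}$, and the estimator adapts to $p$ and $A$. The corollary also covers conditional density estimation: if $N_i=\delta_{Y_i}$, then $\omega(1)=0$, $m=1$ and $\Lambda(u)=u$.

Now let $V_1\subset\LL^2(\mu)$ and $V_2$ be finite dimensional spaces of measurable functions on $\TT$ and $\XX$. By Lemma 4.1 of \citet{S15}, the set of products $\{v_1v_2:v_1\in V_1,\ v_2\in V_2\}$ has a metric dimension bounded by $C(\dim V_1+\dim V_2+1)$, whatever the design. Approximating each factor by its orthogonal projection, we deduce the next result from Theorem~\ref{main}. Norms and distances are those of $\LL^2(\mu)$ for the first factor and of $\LL^2(\nu)$ for the second.

\begin{cor}
Let $\V_1,\V_2$ be countable families of such spaces, with weights satisfying $\sum_{V_j\in\V_j}e^{-\Delta_j(V_j)}\le1$. There is an estimator with the following property. If $\omega(\kappa)=0$ and $m\le B$ for some unknown $1\le\kappa\le B$, then for all $v_1\in\LL^2(\mu)$ and $v_2\in\LL^2(\nu)$,
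\begin{align*}
C\,\E\big[H^2(s,\hat s)\big]\le{}&d_2^2(\sqrt s,v_1v_2)+\frac{B\log\log(3\kappa)}n\\
&+\sum_{j=1}^2\inf_{V_j\in\V_j}\Big\{\|v_{3-j}\|^2d^2(v_j,V_j)+B\frac{\dim V_j\vee1+\Delta_j(V_j)}n\Big\}.
\end{align*}
\end{cor}

Suppose that $\mu$ is the Lebesgue measure and $\sqrt s=v_1v_2$, where $v_j$ is H\"older of order $\alpha_j$ on $[0,1]^{k_j}$. Piecewise polynomials approximate $v_j$ uniformly, so we obtain the rate $\sum_jn^{-2\alpha_j/(2\alpha_j+k_j)}$ of \citet{S15}. It now holds at new covariates, for any design laws and any bounded dispersion.

\section{Lower bounds}

In this section $\TT=\{0\}$, $\mu=\delta_0$, the $N_i$ are Poisson, the covariates are i.i.d.\ and $n\ge2$. We write $s(x)$ for $s(0,x)$, so that $m=s$. First, the function $\Lambda$ cannot be improved, even when $\nu$ is known.

\begin{prop}\label{low1}
Let $\nu$ be the Lebesgue measure on $(0,1]$. Let $m_0\ge1$ be non-increasing and integrable, and let $\Lambda_0$ be given by \eqref{Lambda} with $m=m_0$.
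\begin{enumerate}
\item[(a)] For $1\le k\le n$, there is a linear space $V$ of dimension $k$ such that every estimator satisfies $\E[H^2(s,\hat s)]\ge\Lambda_0(k/n)/32$ for some $s\le m_0$ with $\sqrt s\in V$.
\item[(b)] For $0<\xi\le1$, there is a linear space $V$ of dimension $1$ such that every estimator satisfies $\P[H^2(s,\hat s)\ge\Lambda_0(\xi)/16]\ge e^{-n\xi}/2$ for some $s\le m_0$ with $\sqrt s\in V$.
\end{enumerate}
\end{prop}

The proof of (a) uses $2^k$ functions. Viewed as one-point models with weight $k\log2$, they show that the dependence on $\Delta$ is also optimal. The proof applies unchanged to $N_i=s(X_i)\delta_0$, so the second bound of Corollary~\ref{two} is optimal in the same sense, up to its iterated logarithm.

Second, one cannot adapt to $B$ and to $\xi$ at the same time.

\begin{prop}\label{low2}
Let $\XX=\{0,1\}$, let $V$ be spanned by $\1_{\{1\}}$, and let $0<c\le1$. For $n$ large enough, no estimator satisfies $\P[cH^2(s,\hat s)\ge\Lambda(1/n+\xi)]\le e^{-n\xi}$ for all $\xi>0$, all $\nu$ and all $s$ with $\sqrt s\in V$.
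\end{prop}

Third, the dimension in Assumption~\ref{H} cannot be computed in $\LL^2(M)$ instead. If it could, the risk in the next example would be of order $1/n$. The example is adapted from \citet{GPS19}.

\begin{prop}\label{low3}
For every $n$, there are a finite model $V$ and a family of pairs $(\nu,s)$, with $\sqrt s\in V$ and $s\le1$, having the following properties. For each pair, $V$ is covered by two balls of radius $n^{-1/2}$ of $\LL^2(M)$. Every estimator has a risk at least $1/10$ for one of the pairs.
\end{prop}

\section{Proofs}

We regard functions on $\TT\times\XX$ as maps from $\XX$ to $\LL^2(\mu)$ and put $\sigma=\sqrt s$, so that $m=|\sigma|^2$. Let $\mathcal C_B=\{a\in\LL^2(\mu):a\ge0,\ |a|^2\le B\}$. This set is closed and convex, and the projection $\Pi_B$ onto it is $1$-Lipschitz. We often use that $|a-b|^2\le|a|^2+|b|^2$ for $a,b\ge0$. Given an admissible family $(N_i')$, we write $\tau_i(X_i)=\E[(N_i-N_i')(\TT)\mid X_i]$. All selections are made in enumerated countable sets and are therefore measurable.

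Let $e_t\in[0,b]$ be finitely many adapted variables, with conditional expectations $\bar e_t$ given the past. By convexity, $\exp\sum_t(e_t-2\bar e_t)/b$ and $\exp\sum_t(\bar e_t/2-e_t)/b$ have expectation at most $1$. Hence each of the inequalities
\begin{equation}\label{mart}
\sum_te_t\le2\sum_t\bar e_t+by,\qquad\sum_t\bar e_t\le2\sum_te_t+2by
\end{equation}
holds with probability at least $1-e^{-y}$.

\subsection{The tests}

Let $\kappa\ge1$ and let $a,b\in\LL^2(\mu)$ be non-negative. Put $(a_\circ,b_\circ)=(a,0)$ if $|a|^2\ge128(\kappa\vee|b|^2)$, put $(a_\circ,b_\circ)=(0,b)$ if $|b|^2\ge128(\kappa\vee|a|^2)$, and put $(a_\circ,b_\circ)=(a,b)$ otherwise. With $0/0=0$, define
$$\varphi=\frac{a_\circ-b_\circ}{a_\circ+b_\circ},\qquad Y=\int\varphi\d N-\frac12\int\varphi\,(a_\circ^2+b_\circ^2)\d\mu,\qquad L=\kappa\vee|a|^2\vee|b|^2.$$
Let $Z_\kappa(a,b;N)$ be $Y$ truncated to $[-96L,96L]$. It is antisymmetric in $(a,b)$, and large values favour $a$. We set $\lambda_0=2^{-18}$.

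\begin{lemme}\label{test}
Let $(N_i')$ be $\kappa'$-admissible with $\kappa'\le\kappa$, and let $a,b$ be non-negative measurable functions of $X_i$. Put $d=|a-b|$, $u=|\sigma(X_i)-a|^2+\tau_i(X_i)$ and $Z=Z_\kappa(a,b;N_i)$, and let $\E_i$ be the expectation given $X_i$.
\begin{enumerate}
\item[(a)] If $0<\lambda L\le\lambda_0$, then $\E_i[e^{-\lambda Z}]\le1+\lambda(100u-d^2/24)$.
\item[(b)] If $\theta\ge1$, $\kappa'\le\beta_0$ and $\beta\ge L\vee e^{120\theta}\beta_0$, then $\E_i[e^{-\theta Z/\beta}]\le1+u/\beta_0$.
\end{enumerate}
\end{lemme}

\begin{proof}
Put $d_\circ=|a_\circ-b_\circ|$ and $e_\circ=|\sigma-a_\circ|$. We have $\E_iY=d_\circ^2/2+\int\varphi(\sigma^2-a_\circ^2)\d\mu$. Since $\varphi^2\le1$ and $\varphi^2a_\circ^2\le(a_\circ-b_\circ)^2$, the last integral is at most $e_\circ^2+2e_\circ d_\circ\le5e_\circ^2+d_\circ^2/4$ in absolute value, and $\int\varphi^2\sigma^2\d\mu\le2e_\circ^2+2d_\circ^2$. In the three cases defining $(a_\circ,b_\circ)$,
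$$\tfrac{128}{129}d^2\le d_\circ^2\le\tfrac32d^2\qquad\text{and}\qquad e_\circ^2\le2|\sigma-a|^2+d_\circ^2/64.$$
Let $Y',Z'$ be defined as $Y,Z$ with $N_i'$ in place of $N_i$. We obtain
\begin{equation}\label{mom}
\frac{d^2}6-10u\le\E_iY'\le2d^2+10u,\quad\Var_iY'\le4\kappa'(d^2+u),\quad\E_i|Y-Y'|\le u.
\end{equation}
Recall also that $d^2\le2L$.

(a) Suppose first that $u\le L$. Then $|\E_iY'|\le14L$ and $\E_iY'^2\le L(32d^2+144u)$. Since $Z'\ge Y'-Y'^2/(384L)$ and truncation is $1$-Lipschitz,
$$\E_iZ\ge d^2/12-12u,\qquad\E_iZ^2\le2\E_iY'^2+384Lu\le672L(d^2+u).$$
If $u>L$, we only use $|Z|\le96L$. In both cases $\E_iZ\ge d^2/12-97u$ and $\E_iZ^2\le96^2L(d^2+u)$. We conclude with $e^x\le1+x+x^2$ for $|x|\le1$ and $96^2\lambda_0\le1/24$.

(b) Put $\lambda=\theta/\beta$ and write $e^{-\lambda Z}=\psi(Y)$. The function $\psi$ is bounded by $e^{96\theta}$ and is $\lambda e^{96\theta}$-Lipschitz. The claim follows from (a) if $\lambda L\le\lambda_0$, and it is trivial if $u\ge e^{96\theta}\beta_0$. In the remaining case $u\le e^{-24\theta}\beta\le L$ and $10\lambda u\le1$, so $v_0=\E_iY'$ satisfies $|v_0|\le14L$. We use Taylor's formula when $|v-v_0|\le L$, and the Lipschitz bound with $1/L\le\lambda/\lambda_0$ otherwise. This gives, for all real $v$,
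$$\psi(v)\le\psi(v_0)+\psi'(v_0)(v-v_0)+2\lambda_0^{-1}\lambda^2e^{96\theta}(v-v_0)^2.$$
By \eqref{mom} and $\beta\ge e^{120\theta}\kappa'$, it follows that $\E_i\psi(Y')\le\psi(v_0)+(d^2+u)/(12\beta)$. Moreover,
$$\psi(v_0)\le e^{10\lambda u}e^{-d^2/(6\beta)}\le1+20\lambda u-d^2/(12\beta).$$
Therefore $\E_i\psi(Y)\le1+(20\theta+1+\theta e^{96\theta})u/\beta\le1+u/\beta_0$.
\end{proof}

\subsection{Construction of the candidates}

Let $n\ge9$ and $q=\lfloor n/9\rfloor$. Let $(i_1,\dots,i_n)$ be a uniform random permutation of the indices. Let $\varepsilon_i^{(k)}$, for $i\le n$ and $k\ge1$, be independent marks, uniform on $\{0,1,2\}$. An observation with mark $0$ is discarded, with mark $1$ only its covariate is used, and with mark $2$ it is used entirely.

Fix $V\in\V$, a power of two $B\ge1$ and $r>0$, and write $\Pi=\Pi_B$. We first define a rule that takes a finite collection $A$ of observations marked $1$ or $2$. Put $\|f\|_A^2=\sum_{i\in A}|f(X_i)|^2$. Go through $V_0$ in a fixed order. Keep $f$ if $\|f-\Pi f\|_A\le\sqrt r$ and if its distance to each function already kept exceeds $2\sqrt r$. Call $S$ the resulting set. For $f\in S$, let
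$$\gamma(f)=\sup\Big\{\|\Pi f'-\Pi f\|_A:\ f'\in S,\ \sum_{i\text{ marked }2}Z_B\big(\Pi f'(X_i),\Pi f(X_i);N_i\big)\ge0\Big\}.$$
The rule returns $\Pi\hat f$, where $\hat f$ is the first element of $S$ with $\gamma(\hat f)\le\inf_S\gamma+\sqrt r$. It returns $0$ if $S$ is empty. Its output does not depend on the order of the observations.

Now let $l,k\ge1$ be integers, take $r=lB$, and use the marks $\varepsilon^{(k)}$. For $q<t\le2q$ and $x\in\XX$, apply the rule to the non-discarded observations among $i_1,\dots,i_{t-1}$, together with one more covariate $x$ marked $1$. Let $g_t(x)$ be the value of the output at $x$. The \emph{candidate} indexed by $(V,B,l,k)$ is
$$g=\frac1q\sum_{t=q+1}^{2q}g_t,\quad\text{with level }B_g=B\text{ and weight }\Delta_g=\Delta(V)+l+2\log(k+1).$$
It takes its values in $\mathcal C_B$, and $\sum e^{-\Delta_g}\le1$ over the candidates of any given level.

\begin{prop}\label{cand}
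Let $B\ge1$ be a power of two, $(N_i')$ be $B$-admissible, $f\in V\in\V$, $\eta>0$ and $y\ge1$. Put
$$u_i=|f-\sigma|^2+(m-B/2)_++\tau_i,\qquad G=\sum_{i=1}^n\int u_i\d P_i.$$
With probability at least $1-6e^{-y}$, some candidate $g$ of level $B$ satisfies
$$\sum_{i\in\{i_{2q+1},\dots,i_n\}}\int|g-\sigma|^2\d P_i+B\Delta_g\le C\big[G+n\eta^2+B(D_V(\eta)+\Delta(V)+y)\big].$$
\end{prop}

\begin{proof}
We may assume $G<\infty$. Put $D=D_V(\eta)$. Let $l$ be the smallest integer such that $r=lB>2G+By+n\eta^2+2^{31}BD$.

\emph{Step 1: discarding the outliers.} Let $\mathcal A_i=\{u_i>B/2\}$ and $O=\{i:X_i\in\mathcal A_i\}$. Outside $\mathcal A_i$ we have $\sigma\in\mathcal C_B$, and on $\mathcal A_i$ we have $B+m\le4u_i$. By \eqref{mart}, each of the events
$$\mathcal E=\Big\{\sum_{i\notin O}u_i(X_i)<r\Big\},\qquad\{\#O\le4G/B+y\}$$
has probability at least $1-e^{-y}$. Let $k$ be the first integer such that $\varepsilon_i^{(k)}=0$ for all $i\in O$. Given the data, $k$ is geometric, so $k\le1+3^{\#O}y$ with probability at least $1-e^{-y}$. On these events, the candidate $g$ indexed by $(V,B,l,k)$ satisfies $B\Delta_g\le B\Delta(V)+Cr$.

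Write $\varepsilon_i=\varepsilon_i^{(k)}$. Given the data and the permutation, the $\varepsilon_i$ are independent, equal to $0$ on $O$ and uniform outside $O$. Hence the triples $(X_i,N_i,\varepsilon_i)$ are independent, and independent of the permutation.

\emph{Step 2: the error on the design.} Fix $q<t\le2q$. Let $A$ be the set of $i\in\{i_1,\dots,i_t\}$ with $\varepsilon_i\ne0$. Let $h_t=\Pi\hat f$ be the output of the rule on $A$, and let $W_t=\|h_t-\sigma\|_A^2$. We condition on the covariates, the permutation and $A$, and work on $\mathcal E$. The marks of $A$ are then independent and uniform on $\{1,2\}$.

By Assumption~\ref{H}(a), some $f_0\in V_0$ satisfies $\|f_0-\sigma\|_A\le\sqrt r$. As $\sigma(X_i)\in\mathcal C_B$ for $i\in A$, we also have $\|f_0-\Pi f_0\|_A\le\sqrt r$. So some $f_*\in S$ is within $2\sqrt r$ of $f_0$, and $\|\Pi f_*-\sigma\|_A\le3\sqrt r$.

Assumption~\ref{H}(b) at the scale $\sqrt{r/n}\ge\eta$ provides a $\sqrt r$-net of $V$ for $\|\cdot\|_A$. No point of this net is within $\sqrt r$ of two elements of $S$. If $f'\in S$ and $\|\Pi f'-\Pi f_*\|_A\le d$ with $d\ge\sqrt r$, then $\|f'-f_*\|_A\le3d$, and a point of the net within $\sqrt r$ of $f'$ is within $4d$ of $f_*$. There are thus at most $\exp(16Dd^2/r)$ such $f'$.

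Let $\lambda=\lambda_0/B$, $f'\in S$ and $d=\|\Pi f'-\Pi f_*\|_A$. We apply Lemma~\ref{test}(a) with $a=\Pi f_*$ and $b=\Pi f'$, and average over the marks. The probability that the sum comparing $f'$ with $f_*$ in the definition of $\gamma(f_*)$ is non-negative is at most
$$\exp\Big[\frac\lambda2\Big(1000r-\frac{d^2}{24}\Big)\Big]\le\exp\Big(-\frac{\lambda d^2}{96}\Big)\quad\text{when }d^2\ge48000r.$$
Since $r\ge2^{31}BD$, we have $32D/r\le\lambda/192$. A union bound over the shells $2^jw\le d^2<2^{j+1}w$ now gives, for $w\ge48000r$,
$$\P[\gamma(f_*)^2>w]\le\sum_{j\ge0}e^{-2^j\lambda w/192}\le2e^{-\lambda w/192}.$$
By antisymmetry, $\|\Pi\hat f-\Pi f_*\|_A\le\gamma(\hat f)\vee\gamma(f_*)\le\gamma(f_*)+\sqrt r$. Hence $W_t\le2\gamma(f_*)^2+32r$, and $\E[\1_{\mathcal E}\,e^{\lambda W_t/768}]\le e^{C\lambda r}$. Jensen's inequality in $t$ and Markov's inequality show that, outside an event of probability $e^{-y}$,
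\begin{equation}\label{W}
\frac1q\sum_{t=q+1}^{2q}W_t\le Cr\quad\text{on }\mathcal E.
\end{equation}

\emph{Step 3: the error at new covariates.} Put
$$e_t=\1_{\{\varepsilon_{i_t}=1\}}|g_t(X_{i_t})-\sigma(X_{i_t})|^2=\1_{\{\varepsilon_{i_t}=1\}}|h_t(X_{i_t})-\sigma(X_{i_t})|^2\in[0,2B].$$
Let $\mathcal G_t$ be generated by all the triples and by $i_{t+1},\dots,i_n$. These $\sigma$-fields increase as $t$ decreases, and $e_t$ is $\mathcal G_{t-1}$-measurable. Given $\mathcal G_t$, the function $h_t$ is fixed and $i_t$ is uniform over $t$ indices, so $\E[e_t\mid\mathcal G_t]\le W_t/q$. By \eqref{mart}, $\sum_te_t\le2q^{-1}\sum_tW_t+2By$ with probability at least $1-e^{-y}$.

Next let $\mathcal F_t$ be generated by $i_1,\dots,i_t$ and their triples. Then $e_t$ is $\mathcal F_t$-measurable and $g_t$ is $\mathcal F_{t-1}$-measurable. With $J_0=\{i_{2q+1},\dots,i_n\}$,
\begin{align*}
\E[e_t\mid\mathcal F_{t-1}]&=\frac1{3(n-t+1)}\sum_{i\notin\{i_1,\dots,i_{t-1}\}}\int_{\mathcal A_i^c}|g_t-\sigma|^2\d P_i\\
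&\ge\frac1{3n}\sum_{i\in J_0}\int_{\mathcal A_i^c}|g_t-\sigma|^2\d P_i.
\end{align*}
By \eqref{mart} and convexity, with probability at least $1-e^{-y}$,
$$\sum_{i\in J_0}\int_{\mathcal A_i^c}|g-\sigma|^2\d P_i\le\frac{3n}q\Big(2\sum_te_t+4By\Big).$$
By \eqref{W}, this is at most $Cr$ on the intersection of our six events. Finally, $|g-\sigma|^2\le B+m\le4u_i$ on $\mathcal A_i$, so these sets contribute at most $4G$.
\end{proof}

\subsection{Selection among infinitely many scales}

Fix $J_0\subset\{1,\dots,n\}$. Let $J$ be a uniform random subset of $J_0$ of given cardinality, independent of the data. Put $\varrho=\#J/\#J_0$ and $\|g\|_Q^2=\varrho\sum_{i\in J_0}\int|g|^2\d P_i$.

Consider a countable family of non-random maps $g$. Each carries a weight $\Delta_g\ge0$ and two powers of two $1\le\kappa_g\le B_g$, and takes its values in $\mathcal C_{B_g}$. We suppose that one of the following holds.
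\begin{enumerate}
\item[(I)] All the $\kappa_g$ are equal, and $\sum_{g:B_g=B}e^{-\Delta_g}\le1$ for each $B$.
\item[(II)] $\sum_ge^{-\Delta_g}\le1$, and $\Delta_g$ is a non-decreasing function of $\kappa_g$.
\end{enumerate}
For a parameter $y_0\ge1$, define $\pen(g)=256\lambda_0^{-1}B_g(\Delta_g+y_0)$ and
\begin{gather*}
T(g,g')=\sum_{i\in J}Z_{\kappa_g\vee\kappa_{g'}}\big(g(X_i),g'(X_i);N_i\big),\\
\Upsilon(g)=\sup_{g'}\{T(g',g)-\pen(g')\}+\pen(g).
\end{gather*}
We select the first $\hat g$ such that $\Upsilon(\hat g)\le\inf\Upsilon+1$.

\begin{lemme}\label{sel}
Let $g_*$ be a member of the family, with labels $\kappa_*,B_*,\Delta_*$. Let $(N_i')$ be $\kappa_*$-admissible, and let
$$R\ge\|g_*-\sigma\|_Q^2+\sum_{i=1}^n\int\tau_i\d P_i+B_*(\Delta_*+y_0).$$
For all $t\ge1$, with probability at least $1-Ce^{-ty_0}$,
$$\|\hat g-\sigma\|_Q^2+B_{\hat g}\,y_0\le Ce^{122t}R.$$
If $\kappa_g=B_g=B$ for all $g$, then for all $y>0$ we also have $\|\hat g-\sigma\|_Q^2\le C(R+By)$ with probability at least $1-e^{-y}$.
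\end{lemme}

\begin{proof}
The definition of $\hat g$ and the antisymmetry of $T$ give
\begin{equation}\label{basic}
\pen(\hat g)-T(\hat g,g_*)\le\sup_g\{T(g,g_*)-\pen(g)\}+2\pen(g_*)+1.
\end{equation}
By Maclaurin's inequality, for non-negative numbers $z_i$,
\begin{equation}\label{mac}
\E\prod_{i\in J}z_i\le\exp\Big(\varrho\sum_{i\in J_0}(z_i-1)\Big).
\end{equation}
For $A\subset\XX$, let $T_A$ be the sum $T$ restricted to the $X_i\in A$, and let $U(A)=\varrho\sum_{i\in J_0}\int_A(|g_*-\sigma|^2+\tau_i)\d P_i$. Note that $U(\XX)\le R$. If the quantity $L$ of the pair $(g,g_*)$ is at most $\beta$ on $A$, then Lemma~\ref{test}(a) and \eqref{mac} show that, with probability at least $1-e^{-z}$,
\begin{equation}\label{dev}
T_A(g,g_*)+\tfrac1{24}\|(g-g_*)\1_A\|_Q^2\le100U(A)+\beta z/\lambda_0.
\end{equation}
For the last assertion of the lemma, use \eqref{dev} for all $g$ with $A=\XX$ and $z=\Delta_g+y$, and substitute in \eqref{basic}.

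For the first assertion, put $y=ty_0$, $\beta_0=R/y_0\ge B_*$ and $\rho=e^{120t}\beta_0$.

\emph{Step 1: a bound for all competitors.} Let $\tilde B_g=B_g\vee\kappa_*$ and $A_g=\{|g_*|^2\ge128\tilde B_g\}$. Outside $A_g$ we have $L\le128\tilde B_g$. We apply \eqref{dev} on $A_g^c$ with $z=\Delta_g+y+|\log(\rho/\tilde B_g)|$. Under (I) or (II), the $e^{-\Delta_g}$ sum to at most $1$ for each value of $\tilde B_g$, so the total probability of failure is at most $4e^{-y}$.

On $A_g$, the test of $g$ against $g_*$ is $Z_{\kappa_*}(0,g_*;\cdot)$, which does not depend on $g$. Moreover, $A_g$ is a union of some of the layers
$$E_j=\{2^j\le|g_*|^2<2^{j+1}\},\qquad128\kappa_*\le2^j\le B_*.$$
We apply \eqref{dev} to the pair $(0,g_*)$ on each $E_j$, with $\beta=2^{j+1}$ and $z=y+\log(B_*/2^j)$. The total probability of failure is at most $2e^{-y}$, and the terms $\beta z$ sum to at most $8B_*y\le8tR$. Note also that $|g-g_*|^2\le2|g_*|^2$ on $A_g$.

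The case $B_g<\kappa_*$ occurs only under (II), and then $\Delta_g\le\Delta_*$. So $\tilde B_g\Delta_g\le B_g\Delta_g+R$ in all cases. Adding the inequalities, we find that with probability at least $1-6e^{-y}$, for all $g$,
\begin{equation}\label{all}
T(g,g_*)+\tfrac1{48}\|g-g_*\|_Q^2\le\tfrac12\pen(g)+C\Big[tR+\tilde B_g\big(y+|\log(\rho/\tilde B_g)|\big)\Big].
\end{equation}
If $B_g\le\rho$, the bracket is at most $Ce^{121t}R$.

\emph{Step 2: competitors of high level.} Let $B_g=B>\rho$ and $\theta=\log(B/\beta_0)/120>t$. Lemma~\ref{test}(b) and \eqref{mac} give $\E[e^{\theta T(g,g_*)/B}]\le e^{R/\beta_0}=e^{y_0}$. Hence
$$\P\big[T(g,g_*)>2B(\Delta_g+y_0)\big]\le e^{y_0-2\theta(\Delta_g+y_0)}\le e^{-\Delta_g-\theta y_0}.$$
Since $\theta$ grows by $(\log2)/120$ from one level to the next, these probabilities sum to at most $Ce^{-ty_0}$.

\emph{Step 3: conclusion.} On the events of Steps 1 and 2, $T(g,g_*)\le\pen(g)/2+Ce^{121t}R$ for all $g$. Then \eqref{basic} gives
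$$\pen(\hat g)-T(\hat g,g_*)\le Ce^{121t}R,\qquad\text{and so}\qquad\pen(\hat g)\le Ce^{121t}R.$$
In particular $\tilde B_{\hat g}\le Ce^{121t}\beta_0$, and the bracket in \eqref{all} is at most $Cte^{121t}R$ for $g=\hat g$. Thus \eqref{all} yields $\|\hat g-g_*\|_Q^2\le Ce^{122t}R$.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and \ref{fixed}}

If $n\le8$, the estimator $\hat s=0$ is suitable, because $2H^2(s,0)\le B+\int(m-B)_+\d\nu$ and $D_V\ge1/2$. Let $n\ge9$. We begin with Theorem~\ref{main}. Put $y_0=nξ+C_0$, with a universal $C_0\ge1$ chosen below, and $w_j=2\log(j+2)$ for $j\ge0$. One round of the procedure has three stages.
\begin{enumerate}
\item Build all the candidates from the observations $i_1,\dots,i_{2q}$.
\item For each $j\ge0$, give the label $\kappa_g=2^j$ to the candidates of level at least $2^j$. Select $\hat g_j$ among them, using $J=\{i_{2q+1},\dots,i_{3q}\}$ and the parameter $y_0+w_j$.
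\item Give $\hat g_j$ the label $2^j$ and the new weight $w_j$, keeping its level. Select $g^{(1)}$ among the $\hat g_j$, using $J^{(1)}=\{i_{3q+1},\dots,i_n\}$ and the parameter $y_0$.
\end{enumerate}

Fix $f\in V\in\V$, $\eta>0$, $1\le\kappa\le B$ and a $\kappa$-admissible family such that
\begin{align*}
K={}&nd_2^2(\sqrt s,f)+n\eta^2+B\big(D_V(\eta)+\Delta(V)+\log\log(3\kappa)+n\xi\big)\\
&+n\int(m-B)_+\d\nu+\sum_i\int\tau_i\d P_i
\end{align*}
is at most $2n\mathcal R(\xi)$. Take $2^j\in[\kappa,2\kappa)$ and a power of two $\bar B\in[2B,4B)$. Then $\bar B\ge2^j$ and $\bar B(y_0+w_j)\le CK$. Let $t\ge1$. Each of the next three assertions holds, given the previous ones, with probability at least $1-Ce^{-ty_0}$.

First, Proposition~\ref{cand} with $y=ty_0$ provides a candidate $g_*$ of level $\bar B$ for which the left-hand side of its inequality is at most $CtK$. We take the first such candidate, so that $g_*$ depends only on Stage 1.

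Second, we condition on Stage 1 and apply Lemma~\ref{sel} in case (I), with $J_0=\{i_{2q+1},\dots,i_n\}$, $\varrho\ge1/18$ and $R=CtK$. This gives
$$\sum_{i\in J_0}\int|\hat g_j-\sigma|^2\d P_i+B_{\hat g_j}(y_0+w_j)\le Ce^{123t}K.$$

Third, we condition on Stages 1 and 2 and apply Lemma~\ref{sel} in case (II), with $J=J_0=J^{(1)}$ and $g_*=\hat g_j$. This gives
\begin{equation}\label{round}
\sum_{i\in J^{(1)}}\int|g^{(1)}-\sigma|^2\d P_i\le Ce^{245t}K.
\end{equation}

Repeat the round with the permutation shifted cyclically by $3q$ and by $6q$. We obtain $g^{(2)},J^{(2)}$ and $g^{(3)},J^{(3)}$, which also satisfy \eqref{round}. Every index belongs to at least two of the three sets $J^{(a)}$.

For each $x$, let $\sqrt{\hat s}(\cdot,x)$ be a member of a closest pair among $g^{(1)}(x)$, $g^{(2)}(x)$, $g^{(3)}(x)$. Any two pairs have a common member. Hence, for all $a\ne b$,
$$|\sqrt{\hat s}-\sigma|\le3\big(|g^{(a)}-\sigma|\vee|g^{(b)}-\sigma|\big).$$
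Integrate the square of this inequality against $P_i$, with $i\in J^{(a)}\cap J^{(b)}$, and sum over $i$. We get
$$\P\big[H^2(s,\hat s)>Ce^{245t}\mathcal R(\xi)\big]\le C_1e^{-ty_0}\qquad\text{for all }t\ge1,$$
where $C_1$ is universal and does not depend on $C_0$. Choose $C_0=250\vee\log C_1$. The value $t=1$ gives the deviation bound, and integration in $t$ gives the risk bound.

For Theorem~\ref{fixed}, keep only the candidates of level $\bar B$, with $\kappa_g=\bar B$. Perform Stage 2 once, with the parameter $1$, and omit Stage 3. Proposition~\ref{cand}, the last assertion of Lemma~\ref{sel} and the same median give the bound with $y/n$ in place of $\xi$, with probability at least $1-21e^{-y}$ for every $y\ge1$. Take $y=n\xi+4$. The additional term $4B/n$ is absorbed since $D_V\ge1/2$. \qed

\subsection{Proof of Corollary~\ref{recover}}

View the data as one Poisson process on $\TT'=\TT\times\{1,\dots,n\}$, with expected total mass $\mathfrak m=n\int m\d\nu$. Split it into two independent halves by random thinning, as in \citet{B07}. Let $p$ be one plus the number of points of the first half. The Laplace transform of the Poisson law gives $\mathfrak m/2\le2p+2y$ with probability at least $1-e^{-y}$.

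Given $p$, distribute the points of the second half uniformly among $p$ processes. These are i.i.d.\ Poisson processes without covariate. Their intensity is $(t,i)\mapsto s(t,X_i)$ with respect to $(2p)^{-1}\mu\otimes\sum_i\delta_i$, and each has expected mass $\mathfrak m/(2p)$. Squared norms for this new reference measure are $n/(2p)$ times those of $\LL^2(M)$.

Assumption~\ref{H} holds for the new problem. Indeed, a set of bounded metric dimension is separable, and passing to a sub-design only multiplies the norm by a constant at most $1$. Apply Theorem~\ref{fixed} with $p$ observations and $B=2$, and multiply by $p$. With probability at least $1-e^{-y}$,
$$CnH^2(s,\hat s)\le\inf_{V,\eta}\big\{nd_2^2(\sqrt s,V)+n\eta^2+D_V(\eta)+\Delta(V)\big\}+y+(\mathfrak m/2-2p)_+.$$
The last term is at most $2y$ with probability at least $1-e^{-y}$. Denoting the infimum by $K\ge1/2$, we deduce that $\E[e^{CnH^2(s,\hat s)}]\le e^{C'K}$ for universal constants $C,C'$. By Jensen's inequality, this remains true when $\sqrt{\hat s}$ is replaced by its conditional expectation given the data. Markov's inequality concludes the proof. \qed

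\subsection{Proof of Proposition~\ref{low1}}

For $0<u\le1$, the choice $B=m_0(u)$ is optimal in \eqref{Lambda}, and $\Lambda_0(u)=\int_0^um_0$.

(a) Let $I_j=((j-1)/n,j/n]$, and let $V$ be spanned by the functions $\sqrt{m_0}\1_{I_j}$, $j\le k$. Draw $s=m_0\sum_j\zeta_j\1_{I_j}$, where the $\zeta_j$ are independent and uniform on $\{0,1\}$. With probability $(1-1/n)^n\ge1/4$, no covariate falls in $I_j$. On that event $\zeta_j$ is independent of the data, and the conditional expectation of $\int_{I_j}(\sqrt{\hat s}-\sqrt s)^2$ is at least $\int_{I_j}m_0/4$. Summing over $j$, the average risk is at least $\Lambda_0(k/n)/32$.

(b) Let $u=\xi/2$, $s_0=0$ and $s_1=m_0\1_{(0,u]}$, and let $V$ be spanned by $\sqrt{s_1}$. With probability $(1-u)^n\ge e^{-n\xi}$, no covariate falls in $(0,u]$, and the data then have the same law under $s_0$ and $s_1$. Since $H^2(s_0,s_1)=\Lambda_0(u)/2\ge\Lambda_0(\xi)/4$, one of the two losses is at least $\Lambda_0(\xi)/16$. \qed

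\subsection{Proof of Proposition~\ref{low2}}

Suppose that such an estimator exists. Let $k=16/c$, let $b\ge4$, put $\ell=10kb\log b$, and take $n\ge2\ell$.

Under $\P_1$, let $\nu(\{1\})=k/n$ and $s(1)=b$. If $\hat s(1)\le b/4$, then $cH^2(s,\hat s)\ge2b/n\ge\Lambda(2/n)$. The assumed bound with $\xi=1/n$ and Markov's inequality show that
$$E=\Big\{\hat s(1)>b/4,\ \sum_iN_i(\TT)\le10kb\Big\}$$
satisfies $\P_1(E)\ge1-e^{-1}-1/10\ge1/2$.

Under $\P_2$, let $\nu(\{1\})=\ell/n$ and $s(1)=1$. On $E$, the likelihood ratio $\mathrm d\P_2/\mathrm d\P_1$ is at least $(1-\ell/n)^nb^{-10kb}\ge e^{-3\ell}$. Thus $\P_2(E)>e^{-4\ell}$. On $E$ the loss is now at least $\ell(\sqrt b/2-1)^2/(2n)$, whereas $\Lambda(1/n+4\ell/n)\le5\ell/n$. For $b$ large enough, depending only on $c$, this contradicts the assumed bound with $\xi=4\ell/n$. \qed

\subsection{Proof of Proposition~\ref{low3}}

Let $\XX=\{0,1\}^p$, let $s_j(x)=x_j$, and let $V=\{s_1,\dots,s_p\}$. Under $\nu_j$, the coordinates are independent Bernoulli variables, with parameter $1/2$ for the $j$th and $1/n$ for the others. In $\LL^2(\mu\otimes\nu_j)$, the balls of radius $n^{-1/2}$ centred at $0$ and $s_j$ cover $V$.

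Draw $j$ uniformly, then $X_1,\dots,X_{n+1}$ from $\nu_j$, and put $\zeta=(X_{i,j})_{i\le n+1}$. Let $\P_0$ be the law under which all the $X_{i,l}$ are independent Bernoulli variables with parameter $1/n$, and $\zeta$ is an independent uniform element of $\{0,1\}^{n+1}$. Let $w$ be the law of $(X_{i,1})_{i\le n+1}$ under $\P_0$. The law of $(X_1,\dots,X_{n+1},\zeta)$ has the density
$$\frac1{p\,w(\zeta)}\sum_{l=1}^p\1\big\{(X_{i,l})_{i\le n+1}=\zeta\big\}$$
with respect to $\P_0$. By the law of large numbers, this density tends to $1$ in $\LL^1(\P_0)$ as $p\to\infty$.

The observations $N_1,\dots,N_n$ are generated from $\zeta_1,\dots,\zeta_n$. Twice the average risk is at least the expectation of $(1\wedge\sqrt{\hat s(X_{n+1})}-\zeta_{n+1})^2$. This variable is bounded by $1$, and its expectation under $\P_0$ is at least $1/4$. For $p$ large, the average risk of every estimator is therefore at least $1/10$. \qed

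\end{document}
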